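# Sum-Rule Bounds on the Energy and Weight of the Magnetic Resonance Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive optimal bounds on the energy and spectral weight of the magnetic resonance peak from the normal-state susceptibility and the total moment sum rule. They hold for any upward redistribution of the spin damping by the gap, provided the static inverse susceptibility shifts uniformly in wavevector. For overdamped two-dimensional fluctuations, the resonance stays at a finite fraction of the gap even when the normal state is critical. We also find the energies and wavevectors from which its weight is taken.

---

Superconducting $\rm YBa_2Cu_3O_{6+x}$ has a sharp spin excitation at ${\bf Q}=(\pi,\pi)$. Keimer *et al.* [1] established three facts about its doping dependence (see also Ref. [2]). Its energy $E$ rises from 25 to 40 meV while the gap changes little. Its weight $W$ falls. The intensity gained at $\bf Q$ is balanced by a loss below 50 meV for $x=0.5$, but not for $x=0.7$ or $x=1$. The peak may be a bound state below the pair-breaking threshold $\omega_c$ [3,4], or a particle-particle mode made visible by the condensate [5]. Ref. [1] called for a quantitative comparison of these pictures and left the origin of the unbalanced weight open.

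The standard predictions of the gap picture treat the correlation length $\xi$ as an input. They give $E\propto\xi^{-1}$ at large $\xi$ [6,7], and $W\propto\omega_c-E$ near threshold [4,8]. They set no lower limit on $E/\omega_c$, although many superconductors are reported to have a ratio near 0.64 [9]. Corrections to the one-loop damping are also not small in two dimensions [10]. Norman [11] and Abanov and Chubukov [12] examined the sum rule after computing the spectrum, and Ref. [12] argued that the excess weight is recovered only at the exchange energy. The closest work is that of Prelovšek, Sega and Bonča [13], who fixed the equal-time correlations at each wavevector and used a model gapped damping.

We impose only the wavevector-integrated sum rule, as in self-consistent and large-$N$ theories of spin fluctuations [14], and optimize over the damping spectrum. The results are theorems about the class of response functions defined below. They involve no new measurements and are not derived from a Hubbard Hamiltonian.

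We set $\hbar=k_B=1$ and write $\langle\cdots\rangle$ for the average over the zone, including both channels of a bilayer. We compare a normal state at temperature $T\ge0$ with the superconducting ground state. At imaginary frequency $i\Omega$ their susceptibilities are

$$
\chi_n=\frac{\chi_*}{\Gamma+\epsilon_{\bf q}+\Pi_n},\qquad
\chi_s=\frac{\chi_*}{r+\epsilon_{\bf q}+\Pi_s},\qquad
\Pi=b\Omega^2+\frac2\pi\int_0^\infty\frac{\Omega^2\,dN({\bf q},\omega)}{\Omega^2+\omega^2}.\tag{1}
$$

Here $\Gamma>0$, $b\ge0$, $\epsilon_{\bf q}\ge0$ and $\epsilon_{\bf Q}=0$. The nondecreasing function $N({\bf q},\omega)$ is the damping weight in $[0,\omega]$, with $dN/d\omega=-\chi_*\,{\rm Im}\,\chi^{-1}/\omega$. The normal-state quantities can be obtained from neutron data by a Kramers-Kronig transform. We make three assumptions.

**(A)** Both states have the same $\epsilon_{\bf q}$ and $b$, as written in Eq. (1). The static inverse susceptibility thus shifts by a $\bf q$-independent amount, as it does when the spin self-energy is local.

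**(B)** Damping is removed below a threshold $\omega_c({\bf q})\ge0$ and moved upward. Precisely, $N_0\le N_s\le N_1$ at each $\bf q$, where $N_0$ and $N_1$ vanish for $\omega<\omega_c$ and

$$
N_0=N_n(\omega)-N_n(\omega_c),\qquad N_1=N_n(\omega)\qquad(\omega\ge\omega_c).\tag{2}
$$

We call such spectra *admissible*. In $N_1$ all the removed weight is piled up at threshold, and in $N_0$ it has gone to infinity.

**(C)** The local moment is the same in both states:

$$
F(r)\equiv\frac1{\chi_*}\int_0^\infty\!d\Omega\,\langle\chi_s-\chi_n\rangle
=\Theta\equiv\frac2{\chi_*}\int_0^\infty\!d\omega\,\frac{\langle\chi_n''\rangle}{e^{\omega/T}-1}.\tag{3}
$$

We also require mild regularity. Uniformly in $\bf q$, $N_n(\omega_c)\le\bar N$ for some constant $\bar N$, and $\Pi_n$ grows at least linearly in $\Omega$. The function $N_n$ is continuous, with $N_n(0)=0$. At $\bf Q$ we need $\omega_c>0$, and $dN_n/d\omega$ must be bounded away from zero just above $\omega_c$. From now on $\omega_c$ means $\omega_c({\bf Q})$.

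Our main interest is the peak at $\bf Q$. For $0\le E<\omega_c$ define

$$
P(E)=bE^2+\frac2\pi\int\frac{E^2\,dN_s({\bf Q},\omega)}{\omega^2-E^2},\tag{4}
$$

and let $P_0,P_1$ be the same function for $N_0,N_1$. If Eq. (3) has no positive root, the superconductor is magnetically critical or ordered, and we put $r=E=0$.

**Theorem 1.** *Fix the normal state and the thresholds. For each admissible spectrum, Eq. (3) has at most one positive root. If it has one, $\chi_s''({\bf Q},\omega)$ consists below $\omega_c$ of a single peak $W\delta(\omega-E)$, with $P(E)=r$ and $W=\pi\chi_*/P'(E)$. Moreover:*

*(a) $E_1\le E\le E_0$, where $E_1$ and $E_0$ are the energies for $N_1$ and $N_0$. Every value in this interval is attained by an admissible spectrum.*

*(b) $\pi\chi_*/P_1'(E)\le W\le\pi\chi_*/P_0'(E)$, with equality for $N_1$ and $N_0$ respectively.*

*(c) If $\Gamma$ is raised with the other inputs fixed, $E$ increases while $W$ and $EW$ decrease.*

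*Proof.* For a smooth function $f$ decreasing to zero, Fubini's theorem gives

$$
\int f\,dN=\int(-f')\,N\,d\omega .\tag{5}
$$

The integral is therefore monotonic in $N$. This applies to the kernels in Eqs. (1) and (4), and to that in

$$
\frac{P'(E)}{E}=2b+\frac4\pi\int\frac{\omega^2\,dN_s}{(\omega^2-E^2)^2}.\tag{6}
$$

Since $0\le N_n-N_s\le\bar N$, we obtain $0\le\Pi_n-\Pi_s\le2\bar N/\pi$. The integrand of $F$ is then $O(\Omega^{-2})$. So $F$ is finite, continuous and strictly decreasing for $r>0$, and it is negative for $r>\Gamma+2\bar N/\pi$. This proves uniqueness.

Below threshold, $\chi_s({\bf Q},\omega)=\chi_*/[r-P(\omega)]$. The function $P$ increases from zero. It diverges at $\omega_c$, because $P\ge P_0$ and $P_0$ diverges at least logarithmically. There is thus exactly one pole, and its residue gives $W$.

Now increase $N_s$ pointwise. Then $\Pi_s$ increases, so $F$ decreases and its root $r$ decreases. At the same time $P$ increases. Both changes lower the solution of $P(E)=r$, which proves the bounds in (a). The spectra $(1-t)N_0+tN_1$ are admissible. Their $r$ and $E$ are roots of strictly monotonic functions that depend continuously on $t$, so they fill the interval. Part (b) follows from Eqs. (5) and (6).

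For (c), the normal-state moment is $T\sum_m\langle\chi_n(i\Omega_m)\rangle$, or the corresponding integral at $T=0$. Every term decreases with $\Gamma$. The root $r$ therefore increases, and so does $E$. By Eq. (6), $P'(E)/E$ increases with $E$. ∎

The lower bound in (a) also holds if superconductivity reduces the local moment, since that only raises $r$.

We next take an overdamped normal state, with $N_n=\omega$ and $b=0$. Then $\Gamma$ is the relaxation rate and $\chi_*=2\Gamma\max_\omega\chi_n''({\bf Q},\omega)$. In units $\omega_c=1$, used in all formulas below,

$$
P_0=\frac2\pi E\,{\rm artanh}\,E,\qquad P_1=P_0+\frac2\pi\frac{E^2}{1-E^2}.
$$

Part (b) becomes a test in absolute units:

$$
\frac{\pi^2/2}{g+2E/(1-E^2)^2}\le\frac W{\chi_*}\le\frac{\pi^2/2}{g},\qquad g={\rm artanh}\,E+\frac{E}{1-E^2}.\tag{7}
$$

At $E=0.64$, for example, $0.89<W/\chi_*<2.68$.

One important spectrum is the one-loop BCS damping between hot spots with gaps $\pm\Delta$ [6,10], for which $\omega_c=2\Delta$. The coherence-factor integral gives $dN_s/d\omega={\cal E}(\sqrt{1-\omega^{-2}})$ for $\omega>1$. Here ${\cal K}(k)$ and ${\cal E}(k)$ are the complete elliptic integrals of modulus $k$. Equivalently,

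$$
N_s=\int_0^{\pi/2}\!\sqrt{(\omega^2\cos^2\theta-1)_+}\;d\theta,
$$

as one checks by differentiating and substituting $\sin\theta=\sqrt{1-\omega^{-2}}\sin\varphi$. This form gives $N_s\le\omega$, and ${\cal E}\ge1$ gives $N_s\ge\omega-1$. The spectrum is therefore admissible. Inserting it in Eq. (1),

$$
\Pi_s=\int_0^{\pi/2}\!\frac{\Omega^2\cos^2\theta\,d\theta}{\sqrt{1+\Omega^2\cos^2\theta}},\qquad
P={\cal K}(E)-{\cal E}(E),\qquad
\frac W{\chi_*}=\frac{\pi(1-E^2)}{E\,{\cal E}(E)}.\tag{8}
$$

For explicit energy bounds we take the overdamped state at $T=0$, with $\bf q$-independent damping. We let $\epsilon_{\bf q}$ be uniformly distributed on $[0,\Lambda]$, which is the two-dimensional Ornstein-Zernike form with bandwidth $\Lambda$. The critical normal state $\Gamma=0$ is now allowed, because its singularities in Eq. (3) are only logarithmic. Define

$$
h(r)=\int_0^\infty\!d\Omega\,\ln\frac{r+\Omega}{r+\Pi_s(\Omega)},\qquad \kappa=\frac2\pi\int\frac{dN_s}{\omega^2}.
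$$

**Theorem 2.** *In this setting:*

*(a) For every admissible spectrum, every $\Gamma\ge0$ and every $\Lambda\ge4$,*

$$
E>\frac{0.4}{\sqrt{4+\ln\Lambda}}.
$$

*(b) If $h(0)<\infty$, as it is for $N_1$ and for BCS damping, then at $\Gamma=0$ we have $E^2\ln\Lambda\to h(0)/\kappa$ as $\Lambda\to\infty$. The order of the bound in (a) is therefore exact.*

*(c) For BCS damping and all $\Gamma\ge0$, $E>0.46$ at $\Lambda=10$ and $E>0.37$ at $\Lambda=1000$. For every $\Lambda$, $E<0.66$ at $\Gamma=0$ and $E<0.80$ for $\Gamma\le0.3$.*

*Proof.* Since $\Lambda\langle(m+\epsilon_{\bf q})^{-1}\rangle=\ln(1+\Lambda/m)$, the sum rule reads

$$
\Lambda F=H(r,\Lambda)-\int_\Gamma^r\ln\Big(1+\frac\Lambda m\Big)dm=0,\qquad
H=\int_0^\infty\!d\Omega\int_{r+\Pi_s}^{r+\Omega}\!\frac{\Lambda\,dm}{m(m+\Lambda)}.\tag{9}
$$

When $h$ is finite, $H=h(r)-h(r+\Lambda)$. Because $H>0$, we have $r>\Gamma$. Because $F$ is decreasing, $r>r_0$ for all $\Gamma\ge0$ whenever

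$$
H(r_0,\Lambda)>R(r_0,\Lambda)\equiv r_0\ln(1+\Lambda/r_0)+\Lambda\ln(1+r_0/\Lambda).\tag{10}
$$

(a) The spectrum $N_1$ has $\Pi=(2/\pi)[\Omega\arctan\Omega+\Omega^2/(1+\Omega^2)]$. Every admissible spectrum therefore obeys $\Pi_s\le\Omega^2/p$, with $p=\pi/4$. Put $\ell=4+\ln\Lambda$ and $r_0=1/(4\ell)$, so that $r_0<p/16$. Keeping only $\Omega<p$ in $H$ gives

$$
H\ge\frac{p\Lambda}{\Lambda+r_0+p}\int_0^1\ln\frac{1/16+t}{1/16+t^2}\,dt>0.33,
$$

since the integral equals $1+\frac1{16}\ln17-\frac12\arctan4>0.514$. On the other side, $R\le r_0(\ell+\ln\ell-1.6)<0.27$. Hence $r>r_0$. Combining this with $r\le P_1(E)\le(4/\pi)E^2/(1-E^2)$ gives $E^2>1/(1+16\ell/\pi)>0.16/\ell$.

(b) The difference $\Omega-\Pi_s$ is $O(\Omega^{-2})$ for $N_1$, and $O(\Omega^{-1}\ln\Omega)$ for BCS damping by Eq. (14) below. So $h(0)$ is finite in both cases.

Fix any $\Gamma\ge0$ and put $\delta=r-\Gamma\le2/\pi$. As $H\le h(0)$, Eq. (9) gives $\delta=O(1/\ln\Lambda)$. Dominated convergence then gives $H\to h(\Gamma)$. The $m$ integral in the first part of Eq. (9) equals $\delta\ln\Lambda+O(\delta|\ln\delta|)$, so

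$$
\delta\ln\Lambda\to h(\Gamma).\tag{11}
$$

At $\Gamma=0$ the claim follows from $P=\kappa E^2+O(E^4)$.

(c) Under the probability measure $\cos\theta\,d\theta$, the variable $u=\cos\theta$ has mean $\pi/4$. The function $u/\sqrt{1+\Omega^2u^2}$ is concave, so Jensen's inequality applied to Eq. (8) gives

$$
\Pi_s\le\Pi_a\equiv\frac{\Omega^2}{\sqrt{\Omega^2+a^2}},\qquad a=\frac4\pi .
$$

Thus $H\ge h_a(r)-h_a(r+\Lambda)$, where $h_a$ is $h$ evaluated with $\Pi_a$.

This function is elementary. With $\Omega=a\sinh t$ and $c-1/c=r/a$, $c>1$,

$$
\frac{r+\Pi_a}{\Omega}=\Big(1+\frac c{\cosh t}\Big)\Big(1-\frac1{c\cosh t}\Big)\coth t .
$$

Let $f(s)=\sqrt{1-s^2}\arccos s$ for $|s|\le1$, and $f(s)=-\sqrt{s^2-1}\,{\rm arcosh}\,s$ for $s>1$. Differentiation in $s$ shows that, as $L\to\infty$,

$$
\int_0^L\ln\Big(1+\frac s{\cosh t}\Big)\cosh t\,dt=s(L+1)+f(s)-\frac\pi2+o(1).
$$

We also have $\int_0^\infty\ln(\coth t)\cosh t\,dt=\pi/2$, and $\int_0^{a\sinh L}\ln(1+r/\Omega)\,d\Omega=r[L+1-\ln(2r/a)]+o(1)$. Combining the three integrals,

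$$
h_a(r)=a\Big[\frac\pi2-f(c)-f(-1/c)\Big]-r\ln\frac{2r}a.\tag{12}
$$

Substitution gives the following values.

| $\Lambda$ | $r_0$ | $h_a(r_0)$ | $h_a(r_0+\Lambda)$ | $R(r_0,\Lambda)$ |
|---|---|---|---|---|
| 10 | 0.185 | 1.1285 | 0.1934 | 0.9248 |
| 1000 | 0.120 | 1.2409 | 0.0056 | 1.2034 |

Condition (10) holds in both rows. The lower bounds follow because $P(0.46)<0.182$ and $P(0.37)<0.114$.

For the upper bounds let $D=\Omega-\Pi_s$ and $k=\Omega/\sqrt{1+\Omega^2}$. Equation (8) gives

$$
\Pi_s=\sqrt{1+\Omega^2}\,{\cal E}(k)-\frac{{\cal K}(k)}{\sqrt{1+\Omega^2}},\qquad D'=1-k\,{\cal E}(k).
$$

We use the tabulated values ${\cal K}=1.85407$, ${\cal E}=1.35064$ at $k^2=1/2$, and ${\cal K}=1.99530$, ${\cal E}=1.27635$ at $k=0.8$.

The function $k{\cal E}$ is concave, since its derivative $2{\cal E}-{\cal K}$ decreases. It is increasing up to $k=0.8$, exceeds 1 there, and equals 1 at $k=1$. Hence $D$ is concave for $\Omega\le4/3$ and decreasing for $\Omega\ge4/3$. The tangent at $\Omega=1$, where $D=0.40093$ and $D'=0.04495$, then gives $D<0.416$ everywhere.

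If $r\ge\Gamma+0.416$, the integrand of $F$ is negative for all $\Omega$. So $r<\Gamma+0.416$. The upper bounds follow from $P(0.66)>0.418$ and $P(0.8)>0.718$. ∎

Theorem 1(c) shows that a rising energy and a falling weight at constant gap, as found in Ref. [1], occur for every admissible spectrum as the normal state moves away from magnetic order. These trends alone therefore do not favor the particle-particle mode. Parts (a) and (b) provide a sharper test. A mode coupled inside the gap adds weight to $N_s$ below $\omega_c$ and violates (B). A measured peak outside the bounds would exclude (A)–(C) jointly, whatever the shape of the pileup. A peak inside them would not exclude the mechanism of Ref. [5].

Theorem 2 changes the prediction near criticality. Removing low-energy damping enhances the spin fluctuations, and the sum rule then forces the correlation length to shrink. A static shift of order $\Delta$ is known from the fermion loop, but that shift vanishes for equivalent hot spots [15]. There the one-loop theory has $r=\Gamma$, and $E\to0$ as $\Gamma\to0$. With the sum rule and $\Lambda=10\,\omega_c$, the BCS ratio instead stays between 0.46 and 0.80 for all $0\le\Gamma\le0.3\,\omega_c$. This offers a reason for the clustering reported in Ref. [9], although it does not single out the value 0.64.

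For an illustrative $\omega_c=60$ meV, this lower bound is about 28 meV. The 33 and 40 meV peaks lie above it, and the 25 meV peak at $x=0.5$ lies below it. The BCS example with these parameters therefore cannot describe that sample, whose normal state indeed has a spin pseudogap [2]. Testing it requires Theorem 1 with the measured $N_n$, which we have not evaluated.

The remaining question is how the weight of the peak is compensated. We keep the setting of Theorem 2, with BCS damping. The analogue of the balance measured in Ref. [1] is

$$
B(\Gamma)=\frac1{\chi_*}\int_0^{0.8}\!d\omega\,\big[\chi_s''({\bf Q},\omega)-\chi_n''({\bf Q},\omega)\big].
$$

**Theorem 3.** *(a) For $\Lambda=10$, $B$ is positive at $\Gamma=0.3$, negative for $0<\Gamma\le0.02$, and vanishes in between. If the sum rule is replaced by $r=\Gamma$, then $B>0$ for all $0<\Gamma\le0.3$, and $B\to\infty$ as $\Gamma\to0$.*

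*(b) Fix $\Gamma\ge0$ and $0<\alpha<1$, and let $\Lambda\to\infty$. The net weight $\int d\omega\,\langle\chi_s''-\chi_n''\rangle$, restricted either to $\omega<\Lambda^\alpha$ or to $\epsilon_{\bf q}<\Lambda^\alpha$, equals*

$$
\frac{\chi_*}{\Lambda}\big[(1-\alpha)\,h(\Gamma)+o(1)\big].
$$

*Proof.* (a) For $\Gamma\le0.3$ the peak lies inside the window, so

$$
B=\frac W{\chi_*}-\frac12\ln\Big(1+\frac{0.64}{\Gamma^2}\Big),\tag{13}
$$

which is continuous in $\Gamma$. Since $W$ decreases with $E$, Theorem 2(c) and Eq. (8) give $1.10<W/\chi_*<3.63$. The logarithmic term is below 1.05 at $\Gamma=0.3$ and above 3.68 for $\Gamma\le0.02$. This proves the sign change.

If instead $r=\Gamma$, then $P\ge\pi E^2/4$ gives $E\le y\equiv\sqrt{4\Gamma/\pi}$, with $y^2<0.382$. Using ${\cal E}\le\pi/2$, we get $W/\chi_*\ge2(1-y^2)/y>1.23/y$. The logarithmic term is at most $0.09+2\ln(1/y)\le0.09+0.74/y$. Thus $B>0.49/y-0.09$, which is positive and diverges as $\Gamma\to0$.

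(b) With $s=\Omega\cos\theta$, Eq. (8) gives $\Pi_s-\Omega=\int_0^{\pi/2}(s^2/\sqrt{1+s^2}-s)\,d\theta$. For $|s|\ge2$ the integrand is $O(1/|s|)$. The remaining range of $\theta$ has length $O(1/|\Omega|)$ and contains at most an inverse square root singularity at $|s|=1$. Therefore

$$
\Pi_s=\Omega+O(|\Omega|^{-1}\ln|\Omega|)\tag{14}
$$

uniformly for ${\rm Re}\,\Omega\ge0$.

The difference $\chi_s-\chi_n$ is then $O(|\Omega|^{-2})$. After integration over $\epsilon_{\bf q}$, its singularities on the real frequency axis are at most logarithmic. Rotating the contour shows that its integral over $\Omega$ equals the integral of its imaginary part over $\omega$.

By the calculation leading to Eq. (9), the region $\epsilon_{\bf q}<\lambda$ contributes $\chi_*/\Lambda$ times

$$
h(r)-h(r+\lambda)-\int_\Gamma^r\ln(1+\lambda/m)\,dm .
$$

For $\lambda=\Lambda^\alpha$, Eq. (11) shows that this tends to $h(\Gamma)-\alpha h(\Gamma)$.

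For the energy window, use $\langle\chi\rangle=(\chi_*/\Lambda)\ln[1+\Lambda/(r+\Pi)]$, with $r=\Gamma$ in the normal state. Expanding with Eq. (14) at $\Omega=-i\omega$ gives, uniformly in $\Lambda$,

$$
\frac\Lambda{\chi_*}\langle\chi_s''-\chi_n''\rangle
=\delta\Big[\frac{\omega}{(\Lambda+\Gamma)^2+\omega^2}-\frac{\omega}{\Gamma^2+\omega^2}\Big]+O\Big(\frac{\ln\omega}{\omega^2}\Big).\tag{15}
$$

The integral from $\Lambda^\alpha$ to infinity is $-(1-\alpha)\,\delta\ln\Lambda+o(1)$, which tends to $-(1-\alpha)h(\Gamma)$. The integral over all $\omega$ vanishes by the sum rule, and the claim follows. ∎

Part (a) reproduces the direction of the third trend of Ref. [1]: the excess at $\bf Q$ disappears as the normal state approaches magnetic order. Over the same range, the fixed-$\xi$ theory always gives an excess. The comparison is qualitative, because the measured normal state is at $T>T_c$ and is not simply overdamped.

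Part (b) identifies, within the model, the broad reservoir postulated in Refs. [1,2]. At large bandwidth, each decade of energy between $\omega_c$ and $\Lambda$ supplies the same share of the low-energy gain, and half comes from above $\sqrt{\omega_c\Lambda}$. Equation (15) predicts that this loss appears as a negative $1/\omega$ tail in the change of the local susceptibility. Its amplitude is fixed by the static shift $r-\Gamma$, which also sets the resonance energy. Absolute measurements well above the gap could test this relation.
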